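\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tw}{tw}
\newcommand{\SubIso}{\textsc{Subgraph Isomorphism}}
\newcommand{\HC}{\textsc{Hyperclique}}
\newcommand{\cS}{\mathcal{S}}

\title{Hard Patterns of Bounded Treewidth via a Single Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fixed pattern graph of treewidth $t$ can be detected in an $N$-vertex host
graph in time $\widetilde O(N^{t+1})$. Bringmann and Slusallek [ICALP'21] proved
that an improvement for all patterns carries over to hypercliques:
\begin{center}
For all $3\le h\le t$ there is a pattern of treewidth $t$ whose detection in
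time $O(N^{t+1-\varepsilon})$\\ yields a polynomial speed-up over brute force for
$h$-uniform $h(t+1)$-Hyperclique.
\end{center}
We give a short proof of this theorem. It replaces a chain of five
transformations by one linear-time reduction, which goes directly to the
uncolored problem and is verified by counting neighbors. Our host graphs have only
$O(N)$ edges. Our patterns are connected and bipartite, as the original theorem
asserts, whereas the original proof ends with patterns that contain triangles.
\end{abstract}

\section{Introduction}

For a fixed pattern graph $H$, the \SubIso{} problem asks whether a given host
graph $G$ on $N$ vertices contains a copy of $H$, induced or not. The
Color-Coding method of Alon, Yuster and Zwick~\cite{AYZ} decides this in time
$\widetilde O(N^{\tw(H)+1})$, where $\tw(H)$ is the treewidth of $H$. Some
patterns, such as cliques~\cite{NP}, admit a smaller exponent. This led Bringmann
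and Slusallek~\cite{BS} to look for patterns on which Color-Coding is hard to beat.
Their main theorem provides such a pattern for every treewidth $t\ge 3$, by a
reduction from \HC.

Their proof reaches a colored version of \SubIso{} in three steps: it colors the
hypergraph, turns hyperedges into vertices, and merges color
classes~\cite[Section~4.2]{BS}. Two further steps remove the colors. All edges are
subdivided, and each original pattern vertex receives its own identifying gadget,
a triangle with a distinctive number of leaves~\cite[Section~7]{BS}. We consider
the following question:
\begin{center}
\emph{Can one reduce \HC{} to uncolored \SubIso{} directly,\\
without gadgets that identify the individual pattern vertices?}
\end{center}
We show that one can. The point is that we never need to know where a particular
pattern vertex is mapped. It is enough that a copy of the pattern uses one vertex
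from each of certain classes of the host graph, and this follows from the
pigeonhole principle.

\subsection{Related Work}

The skeleton of our pattern is the ``Twin Water Lily'' of~\cite{BS}. From it we
take the idea of splitting the hyperclique into $t+1$ blocks of size $h$ and
checking each hyperedge at a separate pattern vertex. Grouping clique vertices
goes back to Ne\v{s}et\v{r}il and Poljak~\cite{NP}. Our host graph represents
tuples by their incidences with values, which is a standard encoding in constraint
satisfaction.

Other transfers from colored to uncolored \SubIso{} appear in the work of
Marx~\cite{Marx} and of Cygan, Pachocki and Soca{\l}a~\cite{CPS}. One can also
derive the hardness of an uncolored pattern from that of its core~\cite{DV}, but
the core of a bipartite graph has at most one edge. Steering an embedding with
leaves and large degrees is folklore. What we add is a host graph in which each
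class shares a single set of leaves, and the counting argument that makes this
sufficient.

\subsection{Hardness Assumptions}

In $h$-uniform $k$-\HC{} the input is an $n$-vertex hypergraph whose hyperedges
have size $h$. The task is to decide whether some set of $k$ vertices has all of
its $h$-subsets as hyperedges. For $k>h\ge3$, the \emph{$h$-uniform
$k$-Hyperclique hypothesis}~\cite{LVW} excludes time $O(n^{k-\varepsilon})$ for
every $\varepsilon>0$. For $h=2$, the \emph{$k$-Clique hypothesis} excludes time
$O(n^{k\omega/3-\varepsilon})$, where $\omega$ is the matrix multiplication
exponent. The \emph{Strong Exponential Time Hypothesis} (SETH)~\cite{IP} says that
for every $\delta>0$ there is an $h\ge 3$ such that $h$-\textsc{Sat} with $\nu$
variables has no $O^*(2^{(1-\delta)\nu})$-time algorithm.

The Hyperclique hypothesis has recently been refuted~\cite{ALPPW,CIMY,Fischer}.
Refutations of SETH and of the Clique hypothesis have also been announced;
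see~\cite{Fischer,Rect} for references. A statement ending in ``unless the
hypothesis fails'' can therefore be true for a vacuous reason, and the lasting
content of~\cite{BS} is the reduction. We use none of these refutations. We state
the main theorem as an explicit relation between running times, which remains
meaningful and which implies the conditional form.

\subsection{Our Results}\label{sec:results}

\begin{theorem}\label{thm:main}
In each case below there is a connected, bipartite pattern $H$ of treewidth
exactly $t$ for which the stated implication holds for all $\varepsilon\in(0,1]$.
\begin{enumerate}
\item Let $t\ge3$ and $3\le h\le t$. If \SubIso{} on $H$ can be solved in time
$O(N^{t+1-\varepsilon})$, then $h$-uniform $h(t+1)$-\HC{} can be solved in time
$O(n^{h(t+1)-h\varepsilon})$.
\item Let $t\ge2$ and $h\ge3$. If \SubIso{} on $H$ can be solved in time
$O(N^{t-\varepsilon})$, then $h$-uniform $ht$-\HC{} can be solved in time
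$O(n^{ht-h\varepsilon})$.
\item Let $t\ge2$. If \SubIso{} on $H$ can be solved in time
$O(N^{(t+1)\omega/3-\varepsilon})$, then $2(t+1)$-\textsc{Clique} can be solved in
time $O(n^{2(t+1)\omega/3-2\varepsilon})$.
\end{enumerate}
The assumed algorithms only need to work on bipartite hosts with $O(N)$ edges.
\end{theorem}

Part~1 is the main result of~\cite{BS}. Parts~1 and~2 give the corresponding
parts of~\cite[Theorem~1]{BS} in full, with the same parameters. The restriction
$\varepsilon\le 1$ loses nothing, as $\varepsilon$ can always be decreased. We
also obtain part~1 of~\cite[Theorem~2]{BS}.

\begin{theorem}\label{thm:seth}
SETH implies that for all $t\ge2$ and $\varepsilon>0$, some connected, bipartite
pattern of treewidth $t$ cannot be detected in time $O(N^{t-\varepsilon})$.
\end{theorem}

\paragraph{Relation to the Remaining Statements}
Two secondary statements of~\cite{BS} are not reproved here in their printed form.
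First, part~3 of their Theorem~1 combines a bipartite pattern with the
$(t+1)$-Clique hypothesis. We obtain each feature separately: our part~3 has a
bipartite pattern, and the pattern $K_{t+1}$ trivially gives the bound under the
$(t+1)$-Clique hypothesis. The proof in~\cite{BS} does not give both either,
because removing the colors introduces triangles.

Second, part~2 of their Theorem~2 raises the exponent under SETH to
$t+1-\varepsilon$ for some $t=t(\varepsilon)$. It rests on a statement attributed
to~\cite{LVW}: under SETH, every $\varepsilon>0$ has an $h\ge3$ such that
$h$-uniform $k$-\HC{} is not in time $O(n^{k-\varepsilon})$ for any $k>h$. Granting
this, our part~1 with $t=h$ gives the same conclusion at once. We do not claim it
independently, since the usual reduction from \textsc{Sat} gives that statement
only with exponent $(1-\varepsilon)k$.

\paragraph{Structure of the Paper}
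Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes
notation. All proofs are in Section~\ref{sec:hardness}, and
Section~\ref{sec:open} lists open problems.

\section{Technical Overview}\label{sec:overview}

To find a $k$-hyperclique, we choose for every $h$-subset $S\subseteq\{1,\dots,k\}$
a map $f_S$ from $S$ onto a hyperedge, so that the maps agree on their overlaps.
The candidates for $f_S$ form a class of vertices in the host graph. Agreement is
tested only between $S$ and the blocks that it meets, which keeps the treewidth
low. Each test is a pattern vertex of degree two, called a link, and two candidates
have a common neighbor for each test that they pass.

A candidate takes part in a constant number of tests, so it has constant degree.
This is what lets us do without colors. We give every set $S$ the same large
number $M$ of leaves in the pattern, but in the host an entire class has only $M$
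such neighbors to share. A copy of the pattern then has no room for two candidates
from one class, so it takes one from each. Its links need as many common neighbors
as there are tests, so every test is passed. Finally, one biclique attached to the
pattern prevents the two sides of the bipartition from being swapped, and makes
the treewidth exactly $t$.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. The notations $\widetilde O$ and $O^*$ hide
polylogarithmic and polynomial factors, respectively. The parameters $h,r,t$ are
constants, and algorithms run on a word RAM. An \emph{embedding} of $H$ in $G$ is
an injective map $V(H)\to V(G)$ that sends edges to edges.

To \emph{eliminate} a vertex is to make its neighbors pairwise adjacent and then
delete it. The only outside fact we use is the standard description of treewidth
by elimination orders (see e.g.~\cite{BK}): a graph has treewidth at most $t$ if
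and only if its vertices can be eliminated one by one so that each has at most $t$
neighbors when its turn comes.

\section{Hardness Results}\label{sec:hardness}

\subsection{The Pattern Graphs}

Fix integers $h,r,t\ge2$. Let $k=hr$, and let $\cS$ be the family of all
$h$-subsets of $[k]$. Partition $[k]$ into $r$ members of $\cS$, called
\emph{blocks}, and let $B(j)$ be the block containing $j$. A \emph{link} is a pair
$(S,j)$ where $S\in\cS$ is not a block and $j\in S$. Its two \emph{ends} are $S$
and $B(j)$; both contain $j$. Let $L\ge 1$ be the number of links, and set
\[
M:=2L+t .
\]

\begin{definition}\label{def:pattern}
The graph $H(h,r,t)$ is built as follows.
\begin{enumerate}
\item Take the members of $\cS$ and the links as vertices, and join each link to
its two ends.
\item For each $S\in\cS$, add a set $P_S$ of $M$ new vertices adjacent to $S$.
\item Pick one vertex $z\in\bigcup_S P_S$. Let $Z$ consist of $z$ and $t-1$ new
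vertices. Add a set $Q$ of $2M$ new vertices, each adjacent to all of $Z$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:tw}
The graph $H(h,r,t)$ is connected and bipartite. If $t\ge r-1$ and
$t\ge\min\{h,r\}$, then its treewidth is exactly $t$.
\end{proposition}

\begin{proof}
Every edge has exactly one endpoint in $\cS\cup Q$, which we call the \emph{left
side}. Each non-block is linked to all blocks that it meets, and any two blocks are
met by a common non-block. So the graph from item~1 is connected, and items~2
and~3 keep it connected.

We eliminate the vertices in the following order.
\begin{center}
\begin{tabular}{lll}
vertices & neighbors at elimination & at most\\ \hline
$Q$ & $Z$ & $t$\\
$Z\setminus\{z\}$ & the remaining vertices of $Z$ & $t-1$\\
each $P_S$ & $S$ & $1$\\
links & the two ends & $2$\\
non-blocks $S\in\cS$ & the blocks that meet $S$ & $\min\{h,r\}$\\
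blocks & the remaining blocks & $r-1$
\end{tabular}
\end{center}
Hence the treewidth is at most $t$. In any order, the first vertex of $Z\cup Q$ to
be eliminated has at least $t$ neighbors, so the treewidth is at least $t$.
\end{proof}

\subsection{From Hyperclique to Subgraph Isomorphism}

\begin{lemma}[The Reduction Lemma]\label{lem:reduction}
Given an $h$-uniform hypergraph $(V,E)$, one can construct in time $O(|V|+|E|)$ a
bipartite graph $G$ with $O(|V(G)|)$ edges such that $H=H(h,r,t)$ embeds in $G$ if
and only if $(V,E)$ has an $hr$-hyperclique.
\end{lemma}

\begin{proof}
\textbf{Construction of $G$.}
Keep the sets $P_S$, $Z$ and $Q$ from $H$, together with all edges between $Z$ and
$Q$. For each link $c$ and each $v\in V$, add a vertex $(c,v)$. For each
$S\in\cS$, add the \emph{class} of vertices
\[
V_S:=\{\,f\colon S\to V \mid \text{the image of $f$ is a hyperedge}\,\}.
\]
Join each $f\in V_S$ to all of $P_S$, and to $(c,f(j))$ for every link $c=(S',j)$
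that has $S$ as an end.

The graph $G$ is bipartite with left side $Q\cup\bigcup_S V_S$, and every left
vertex has degree at most the constant $M+L$. Since $|V_S|=h!\,|E|$, the bounds on
the number of edges and on the construction time follow.

\medskip\noindent
\textbf{From a hyperclique to an embedding.}
Let $F\colon[k]\to V$ list the vertices of a hyperclique. Send each $S\in\cS$ to
$F|_S$, each link $c=(S,j)$ to $(c,F(j))$, and every other vertex to itself. This
map is injective and preserves edges.

\medskip\noindent
\textbf{From an embedding to a hyperclique.}
Let $\varphi$ embed $H$ in $G$, and let $X:=\{\varphi(S)\mid S\in\cS\}$.

\begin{enumerate}
\item \emph{$X$ lies in the union of the classes.}
The vertex $z$ has degree greater than $2M>M+L$ in $H$, so $\varphi(z)$ is on the
right side of $G$, just as $z$ is on the right side of $H$. As $H$ is connected,
$\varphi$ preserves sides. Thus $X$ is on the left. It avoids $Q$, because members
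of $\cS$ have degree at least $M>t$, while vertices of $Q$ have degree $t$.

\item \emph{$X$ contains exactly one vertex from each class.}
The neighborhoods of two members of $\cS$ together contain at least $2M$ vertices.
The neighborhoods of two vertices of one class $V_S$ together contain at most
$M+2L<2M$ vertices, because they share $P_S$. So $X$ meets each class at most once.
There are $|\cS|=|X|$ classes, so it meets each exactly once. Let $f_S$ be the
vertex in $X\cap V_S$. (We do not need $f_S=\varphi(S)$.)

\item \emph{Every link $(S,j)$ satisfies $f_S(j)=f_{B(j)}(j)$.}
We count the vertices of $G$ with at least two neighbors in $X$. There are at least
$L$ of them, namely the images of the links. A vertex in $Q$, in $Z$ or in some
$P_S$ has neighbors in at most one class, so it is not counted. A vertex $(c,v)$
with $c=(S,j)$ has neighbors only in $V_S$ and $V_{B(j)}$, so it is counted if and
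only if $f_S(j)=v=f_{B(j)}(j)$. The count therefore equals the number of links that
satisfy the equation. Hence all $L$ links do.
\end{enumerate}

Define $F\colon[k]\to V$ by $F(j):=f_{B(j)}(j)$. Then $F|_S=f_S$ for all $S\in\cS$:
for blocks by definition, and for non-blocks by step~3. So $F$ maps every
$h$-subset of $[k]$ bijectively onto a hyperedge. Any two elements of $[k]$ lie in
a common $h$-subset, so $F$ is injective, and its image is a $k$-hyperclique.
\end{proof}

Every edge of $G$ has an endpoint of constant degree. Queries to the adjacency
matrix of $G$ can thus be answered in constant time, and it does not matter below
whether an algorithm expects adjacency lists or a matrix.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
For an $n$-vertex hypergraph, Lemma~\ref{lem:reduction} takes time $O(n^h)$ and
produces a bipartite host with $N=O(n^h)$ vertices and $O(N)$ edges. So for any
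$a\ge1$, an $O(N^a)$-time algorithm for the pattern $H(h,r,t)$ solves $h$-uniform
$hr$-\HC{} in time $O(n^{ha})$. We apply this three times.

\textbf{Part 1:} Take $H(h,t+1,t)$ and $a=t+1-\varepsilon$.

\textbf{Part 2:} Take $H(h,t,t)$ and $a=t-\varepsilon$.

\textbf{Part 3:} Take $H(2,t+1,t)$ and $a=(t+1)\omega/3-\varepsilon$.

\noindent
In each case $a\ge1$, $t\ge r-1$ and $t\ge\min\{h,r\}$. By
Proposition~\ref{prop:tw}, the pattern is connected and bipartite and has
treewidth exactly $t$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:seth})]
We use the split-and-list technique~\cite{Williams,LVW}. We may assume
$\varepsilon\le1$. Let $h$ be the clause width that SETH provides for
$\delta=\varepsilon/t$, and let $H$ be the pattern from part~2 of
Theorem~\ref{thm:main}.

Given an $h$-CNF formula, split its $\nu$ variables into $k=ht$ groups of size at
most $\lceil\nu/k\rceil$. Create a vertex for each assignment to each group, so
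that $n=O(2^{\nu/k})$. Let $h$ vertices form a hyperedge if they belong to distinct
groups and their joint partial assignment falsifies no clause. This takes time
$O^*(n^h)=O^*(2^{\nu/t})$. A $k$-hyperclique has one vertex from each group, and
the variables of any clause lie within $h$ groups. So the $k$-hypercliques are
exactly the satisfying assignments. An $O(N^{t-\varepsilon})$-time algorithm for
$H$ would thus decide the formula in time
$O^*(n^{h(t-\varepsilon)})=O^*(2^{(1-\delta)\nu})$, contrary to the choice of $h$.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item Can part~3 of Theorem~\ref{thm:main} start from $(t+1)$-\textsc{Clique} and
keep the pattern bipartite? A host that avoids a fixed bipartite pattern has
$O(N^{2-\delta})$ edges for some $\delta>0$~\cite{KST}. So a reduction with
$N=O(n)$ cannot simply copy the edges of a dense input.
\item Our proof relies on pattern vertices whose degree grows with $t$. Is there a
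reduction as in part~1 with bipartite patterns whose maximum degree is an absolute
constant?
\end{enumerate}

\end{document}
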